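\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb}

\title{Does a Negative Lyapunov Exponent Synchronize a Lattice?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\mathrm{Var}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Simulations indicate that two copies of a coupled map lattice synchronize as soon as the Lyapunov exponent becomes negative for the tent map, but only strictly later for the Bernoulli map. We prove that both scenarios occur. In every dimension, weakly coupled Bernoulli lattices driven by a strong common noise fail to synchronize for an interval of slopes with negative exponent. The same holds for nearby analytic maps and, without noise, for two coupled chains of steep Bernoulli maps. In high dimension, tent lattices with uniform noise synchronize if and only if the exponent is nonpositive.

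\smallskip
\noindent \keywordsname: Coupled map lattices, Synchronization by noise, Lyapunov exponents, Oriented percolation
\end{abstract}

\maketitle

\section{Introduction}
The subject of this article is the synchronization of two copies of a spatially extended dynamical system.

Two orbits of a random dynamical system synchronize if they approach each other when driven by the same noise. In finite dimension, a negative Lyapunov exponent and mild recurrence conditions suffice for this \cite{FGS, Ne}. A large system can behave differently: infinitesimal differences may decay while finite ones spread from site to site.

We study this question for diffusively coupled map lattices. Let $\T=\R/\Z$, and let $\Lambda$ be $\Z^d$ or $\Lambda_L=(\Z/L\Z)^d$. For $\eps\in(0,1]$ put
\[
(Sv)_i=\frac1{2d}\sum_{j\sim i}v_j,\qquad K=(1-\eps)I+\eps S .
\]
Given a bounded, piecewise $C^1$ function $f:\T\to\R$, acting coordinatewise, we consider
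\begin{equation}\label{eq:model}
X(t+1)=Kf(X(t))+\xi\,\Omega(t)\pmod 1 .
\end{equation}
The $\Omega_i(t)$ are independent, with a common density $\rho$ of bounded variation on $\R$, and $\xi>0$ is the \textbf{amplitude}. The noise is \textbf{uniform} if $\xi\Omega_i(t)$ is uniform modulo $1$. The basic examples are the \textbf{Bernoulli map} $B_a(x)=a\{x\}$ and the \textbf{tent map} $a\|x\|$, where $\{x\}$ is the fractional part and $\|x\|$ is the distance to $\Z$.

Baroni, Livi and Torcini \cite{BLT} simulated lattices with a common additive noise and found two kinds of transition. In the first, synchronization begins where the Lyapunov exponent vanishes. In the second, there is a range of parameters with negative exponent and no synchronization.

Ahlers and Pikovsky \cite{AP} found the same alternative without noise, for two chains coupled to each other with strength $\gamma$:
\begin{equation}\label{eq:replicas}
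\begin{aligned}
U(t+1)&=(1-\gamma)K\Phi(U(t))+\gamma K\Phi(\tilde U(t)),\\
\tilde U(t+1)&=(1-\gamma)K\Phi(\tilde U(t))+\gamma K\Phi(U(t)).
\end{aligned}
\end{equation}
When $\Phi$ is the tent map, their threshold agrees with the zero of the Lyapunov exponent transverse to the diagonal. When $\Phi(u)=\{2u\}$, that exponent vanishes at $\gamma=1/4$, but they observe synchronization only beyond $\gamma\approx0.29$.

The first scenario is associated with the bounded KPZ equation \cite{Gr, AP}. The second is associated with directed percolation \cite{GLPT, GCT}, and is closely related to stable chaos \cite{PLOK, BC}. This picture rests on simulations and on heuristic stochastic models, the closest analytic work being \cite{GLPT}. The rigorous ergodic theory of coupled map lattices, as in \cite{KL}, concerns the statistics of a single copy. To our knowledge neither scenario has been proved for these lattices.

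We prove the second scenario for Bernoulli maps at weak coupling, both with and without noise, and the first for tent maps in high dimension.

\subsection{Statement of the results}
Let $X,\tilde X$ solve \eqref{eq:model} with the same noise, and put $\theta=\tilde X-X$. Unless we say otherwise, all initial coordinates of the two copies are independent and uniform.

\begin{definition}
The lattice \textbf{synchronizes} if $\E\|\theta_0(t)\|\to0$ as $t\to\infty$. Its \textbf{Lyapunov exponent} $\lambda$ is the essential supremum of $\limsup_t\frac1t\ln\|v(t)\|_{\ell^2}$, where
\[
v(0)=\delta_0,\qquad v(t+1)=K\bigl(f'(X(t))\,v(t)\bigr).
\]
\end{definition}

For $B_a$ we have $v(t)=(aK)^t\delta_0$, so $\lambda=\ln a$. Our first result is a condition that rules out synchronization. Hypotheses D concern the deterministic part of the system and hypothesis R concerns the noise.

\begin{theorem}\label{thm:main}
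For all $d,M\geq1$ there are $\eps_0,c>0$, and for each $\eps\in(0,\eps_0]$ there is $\delta>0$, with the following property. Suppose that
\begin{enumerate}
\item[D1] $1-M\eps\leq a\leq1$,
\item[D2] $\|f-B_a\|_{L^1(\T)}\leq\delta$,
\item[R1] $\Var(\rho)/\xi\leq\delta$, or the noise is uniform.
\end{enumerate}
Then:
\begin{enumerate}
\item on $\Z^d$, $\E\|\theta_0(t)\|\geq c$ for all $t$;
\item on $\Lambda_L$ with $L$ large, with probability at least $1-e^{-cL^d}$ we have $\max_i\|\theta_i(t)\|\geq c$ for all $t\leq e^{cL^d}$.
\end{enumerate}
\end{theorem}

Here $\Var$ denotes total variation. The mechanism is as follows. Strong noise makes the orbits uniformly distributed. The rare visits to the discontinuity then cancel the contraction on average, so that $\theta$ moves on the torus as a martingale with steps of order $\eps$. Convexity pushes it away from $0$ wherever it is much larger than $\eps$. The contraction measured by $\lambda$ is felt only below that scale.

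A true discontinuity is not needed. For $0<\zeta<1$ consider the real analytic maps
\[
B_{a,\zeta}(x)=\frac a2-\frac a\pi\arctan\frac{\zeta\sin2\pi x}{1-\zeta\cos2\pi x},
\]
and put $B_{a,1}=B_a$.

\begin{theorem}\label{thm:noisy}
Let $0<\eps\leq\eps_0(d,M)$ and $1-M\eps\leq a<1$. There are $\zeta_0<1$ and $\xi_0$ such that the following hold for $f=B_{a,\zeta}$ with $\zeta_0\leq\zeta\leq1$, if $\xi\geq\xi_0$ or the noise is uniform.
\begin{enumerate}
\item The exponent $\lambda$ is bounded above by a negative constant independent of $\Lambda$.
\item On each $\Lambda_L$, $\theta(t)\to0$ almost surely.
\item The conclusions of Theorem \ref{thm:main} hold. In particular, the infinite lattice does not synchronize.
\end{enumerate}
\end{theorem}

Strong expansion can take the place of the noise. For $\Phi(u)=\{Nu\}$, the linearization of \eqref{eq:replicas} transverse to the diagonal is $N(1-2\gamma)K$. The transverse exponent is therefore $\ln(N(1-2\gamma))$.

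\begin{theorem}\label{thm:det}
Let $d=1$ and $0<\eps\leq\eps_0(1,M)$. Consider \eqref{eq:replicas} with $\Phi(u)=\{Nu\}$ and initial coordinates independent and uniform on $[0,1)$. If the integer $N$ is large enough and
\[
1-M\eps\leq N(1-2\gamma)<1,
\]
then the transverse exponent is negative, but both conclusions of Theorem \ref{thm:main} hold with $N|\tilde U_i-U_i|$ in place of $\|\theta_i\|$.
\end{theorem}

The last result gives the other scenario, with an exact threshold. Put
\[
\kappa=\sum_jK_{0j}^2=(1-\eps)^2+\frac{\eps^2}{2d},\qquad \sigma^2=\int_\T(f')^2 .
\]

\begin{theorem}\label{thm:tent}
Let $\Lambda=\Z^d$, let the noise be uniform, and let $f$ be nonconstant and Lipschitz on $\T$, with $f'$ of bounded variation. Assume one of the following:
\begin{enumerate}
\item $|f'|$ is constant, $\eps\in(0,1]$, and $d$ exceeds an absolute constant;
\item $\eps=2d/(2d+1)$, and $d$ exceeds a constant depending only on $\sigma^{-4}\int(f')^4$.
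\end{enumerate}
Then $\lambda=\frac12\ln(\kappa\sigma^2)$, and the lattice synchronizes if and only if $\lambda\leq0$. For the tent map this means $a\leq\kappa^{-1/2}$.
\end{theorem}

\begin{remark}
For large $d$ and small $\eps$, the Bernoulli and tent maps thus show the two scenarios on the same lattice with the same noise. Our results do not reach the particular values $N=2$, $\eps=2/3$ simulated in \cite{AP}, nor the tent map in low dimension. We make no claim about critical exponents.
\end{remark}

\subsection{Structure of the paper}
Section \ref{sec:diff} contains drift estimates for $\theta$ and a percolation lemma. They are combined in Section \ref{sec:proof} to prove Theorem \ref{thm:main}. Theorems \ref{thm:noisy} and \ref{thm:det} are proved in Section \ref{sec:cons}. Section \ref{sec:tent}, which needs only Subsection \ref{sub:gen}, proves Theorem \ref{thm:tent}.

\section{The difference process}\label{sec:diff}
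In Sections \ref{sec:diff}--\ref{sec:cons}, the positive constants $c,C$ depend only on $d$ and $M$, and may change from line to line. We assume D1 and $\eps\leq1/(10M)$.

\subsection{Generalities and the large noise limit}\label{sub:gen}
The difference satisfies
\begin{equation}\label{eq:diff}
\theta(t+1)=K\bigl[f(X(t)+\theta(t))-f(X(t))\bigr]\pmod1 .
\end{equation}
Thus $\theta(t)$ is measurable for $\F_t=\sigma(\theta(0),X(0),\dots,X(t-1))$. The next lemma is a conditional form of the large amplitude estimate that Nisoli \cite{Ni} uses to prove noise-induced order for interval maps.

\begin{lemma}\label{lem:uniform}
Given $\F_t$, the $X_i(t)$ are independent, and their densities differ from $1$ by at most $\Var(\rho)/\xi$. For uniform noise they are uniform.
\end{lemma}
\begin{proof}
For $t=0$, note that $X(0)$ is independent of $\theta(0)$. For $t\geq1$, the noise $\Omega(t-1)$ is independent of $\F_t$. The conditional densities are therefore translates of $\sum_{k\in\Z}\xi^{-1}\rho((x+k)/\xi)$, which is a Riemann sum of mesh $1/\xi$ for $\int\rho=1$.
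\end{proof}

\subsection{Drift of a pair of sites}
In this subsection $\theta\in\T^\Lambda$ is fixed, $f=B_a$, and the $X_i$ are independent and uniform. Put $w_i=\{X_i+\theta_i\}-\{X_i\}$. This equals $\{\theta_i\}-1$ with probability $\{\theta_i\}$, and $\{\theta_i\}$ otherwise. With $u_i=|\sin\pi\theta_i|$ we get
\begin{equation}\label{eq:w}
\E w_i=0,\qquad \E w_i^2=\tfrac12\E|w_i|=\|\theta_i\|(1-\|\theta_i\|)\geq\frac{u_i}{2\pi}.
\end{equation}
Since $w=\theta$ modulo $1$, one step of \eqref{eq:diff} is
\[
\theta'=\theta+Z,\qquad Z_i=-\alpha w_i+\beta\sum_{j\sim i}w_j,
\]
where
\[
\alpha=1-a(1-\eps)\in[\eps,(M+1)\eps],\qquad \beta=\frac{a\eps}{2d}\in\Bigl[\frac{\eps}{4d},\frac\eps2\Bigr].
\]
In particular $\E Z_i=0$ and $|Z_i|\leq C\eps$. We write $\mathcal DF=\E F(\theta')-F(\theta)$.

\begin{lemma}\label{lem:pair}
For $i\sim j$ and $0<b\leq1$ let $\psi^b_{ij}=(b^2u_i^2+u_j^2)^{1/2}$. Then
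\[
\mathcal D\psi^b_{ij}\geq\frac{c\,\eps^2}{b}\,\mathbf 1\{bu_i\geq\max(u_j,\eps)\}-C\eps^2(u_i+u_j+\eps).
\]
\end{lemma}
\begin{proof}
Choose real representatives of the $\theta_i$, and put $s_i=\sin\pi\theta_i$, $e_i=\pi\cos\pi\theta_i$. By Taylor's formula,
\[
\sin\pi(\theta_i+Z_i)=s_i+e_iZ_i+O(\eps^2(u_i+\eps)).
\]
With $\mathbf x=(bs_i,s_j)$ and $\mathbf y=(be_iZ_i,e_jZ_j)$, it follows that
\[
\mathcal D\psi^b_{ij}\geq\E|\mathbf x+\mathbf y|-|\mathbf x|-C\eps^2(u_i+u_j+\eps).
\]
Jensen's inequality gives $\E|\mathbf x+\mathbf y|\geq|\mathbf x|$. This settles the case in which the indicator vanishes. It also settles the case $bu_i\geq u_j>1/2$, after enlarging $C$.

So assume $bu_i\geq\max(u_j,\eps)$ and $u_j\leq1/2$. Then $\eps\leq|\mathbf x|\leq\sqrt2\,bu_i$ and $|\mathbf y|\leq C|\mathbf x|$. For a unit vector $\mathbf n$ and any $\mathbf z\in\R^2$ we have $2|\mathbf z|(|\mathbf z|-\mathbf n\cdot\mathbf z)\geq(\mathbf n\wedge\mathbf z)^2$. Taking $\mathbf n=\mathbf x/|\mathbf x|$ and $\mathbf z=\mathbf x+\mathbf y$ gives
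\begin{equation}\label{eq:wedge}
\E|\mathbf x+\mathbf y|-|\mathbf x|\geq c\,|\mathbf x|^{-3}\,\E(\mathbf x\wedge\mathbf y)^2 .
\end{equation}

Let $P=s_ie_j$ and $P'=s_je_i$, so that $|P|\geq2u_i$ and $|P'|\leq\pi u_j$. The quantity $\mathbf x\wedge\mathbf y=b(PZ_j-P'Z_i)$ is a linear combination of the independent centered variables $w_k$. Keeping only the terms in $w_i$ and $w_j$, \eqref{eq:w} gives
\[
\E(\mathbf x\wedge\mathbf y)^2\geq\frac{b^2}{2\pi}\bigl[u_i(\beta P+\alpha P')^2+u_j(\alpha P+\beta P')^2\bigr].
\]
If $\pi\alpha u_j\leq\beta u_i$, the first term in the bracket is at least $\beta^2u_i^3$. Otherwise $cu_i\leq u_j\leq u_i$, and the bracket is at least $u_j(\alpha-\beta)^2P^2$. In both cases $\E(\mathbf x\wedge\mathbf y)^2\geq cb^2\eps^2u_i^3$. The right side of \eqref{eq:wedge} is then at least $c\eps^2/b$.
\end{proof}

\subsection{Drift of a block}\label{sub:block}
We work along a self-avoiding nearest neighbor path in $\Lambda$, whose sites are labeled by consecutive integers. We require that sites of the path at lattice distance at most $2$ have labels differing by at most $6$. In $\Z^d$ we take a coordinate axis. In $\Lambda_L$ we take a Hamiltonian path of the grid $\{0,3,\dots,3(\lfloor L/3\rfloor-1)\}^d$ and fill in the intermediate sites; for large $L$ its length is at least $cL^d$.

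\begin{definition}
Let $m>6$ be an integer and $b=m^{-2}$. The \textbf{window} $W_k$ consists of the sites with labels in $[(k-1)m,(k+2)m]$, and $W_k^+$ is $W_k$ together with its lattice neighbors. The window is \textbf{alive} if $\max_{i\in W_k}u_i\geq1/m$. We put
\[
R_k=\sum_{km\leq i<(k+1)m}\psi^1_{i,i+1},\qquad
A_k=\frac1m\sum_{i,\,i+1\in W_k}\bigl(\psi^b_{i,i+1}+\psi^b_{i+1,i}\bigr).
\]
\end{definition}

Note that $0\leq A_k\leq9$, and that $W_k^+$ and $W^+_{k'}$ are disjoint when $|k-k'|\geq4$.

\begin{lemma}\label{lem:block}
There are $\mu,\eta\in(0,1/2]$, depending only on $d$ and $M$, with the following property. Let $m$ be large, $h=\mu\eta m$ and $\eps\leq b^{3m}/m$, and let $\delta$ be small enough in terms of $d,M,m,\eps$. Assume D2, and let the $X_i$, $i\in W_k^+$, be independent with densities within $\delta$ of $1$. If $W_k$ is alive and $|l-k|\leq1$, then after one step of \eqref{eq:diff} the function $V^l=e^{-\mu(R_l+A_k)}$ satisfies
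\begin{equation}\label{eq:drift}
\E V^l(\theta')\leq(1-\eps^2)V^l(\theta)+\eps^2e^{-3h}.
\end{equation}
\end{lemma}
\begin{proof}
First let $f=B_a$ and let the $X_i$ be uniform. We claim that $F=R_l+A_k$ satisfies
\begin{equation}\label{eq:F}
\mathcal DF\geq\eps^2(cm-CF-C).
\end{equation}
The negative terms in Lemma \ref{lem:pair} add up to at most $C\eps^2(R_l+1)$ in absolute value. If $u_i\geq\eps$ throughout $W_k$, each of the $m$ terms of $R_l$ gains $c\eps^2$, because $\psi^1_{ij}$ is symmetric in $i,j$.

Otherwise, walk along $W_k$ from a site with $u\geq1/m$ to a site with $u<\eps$. This takes at most $3m$ steps, so some step $i\to j$ has $u_j\leq bu_i$. At the first such step, $bu_i\geq b^{3m}/m\geq\eps$. The corresponding term of $A_k$ gains $c\eps^2/(bm)=c\eps^2m$. This proves \eqref{eq:F}.

The variable $F(\theta')$ depends on at most $Cm$ of the $w_i$, and changing one of them changes it by at most $C\eps$. The bounded differences inequality \cite{McD} gives
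\[
\E e^{-\mu(F(\theta')-F(\theta))}\leq\exp(-\mu\mathcal DF+C\mu^2m\eps^2).
\]
Fix $\mu$ small. For large $m$ the right side is at most $\exp(\eps^2(C_1F-c_1m))$, where $c_1,C_1$ depend only on $d,M$. Put $\eta=\min(c_1/(8C_1),1/2)$.

If $F\leq4\eta m$, this factor is at most $1-\eps^2$. If $F>4\eta m$, it is at most $1+Cm\eps^2$, and $V^l(\theta)\leq e^{-4h}$. Hence, for large $m$, \eqref{eq:drift} holds with $e^{-3h}/2$ in place of $e^{-3h}$.

Finally, $V^l$ takes values in $[0,1]$ and is $C$-Lipschitz in each coordinate. Passing to the given laws of the $X_i$ and to the given $f$ changes $\E V^l(\theta')$ by at most $Cm\delta$. We choose $\delta$ so that this is at most $\eps^2e^{-3h}/2$.
\end{proof}

\subsection{A percolation estimate}
We will compare with oriented percolation, in the manner of \cite{Du}. Theorem \ref{thm:det} needs a version of the usual contour argument that allows dependence of unbounded range, so we give a proof.

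Let $J\subset\Z$ be a finite interval, and let some sites of $J\times\Z_{\geq0}$ be declared \textbf{closed}. A site $(k,n)$ is \textbf{wet} if it is not closed and either $n=0$ or some $(l,n-1)$ with $|l-k|\leq1$ is wet. The other sites are \textbf{dry}. We write $\mathcal S(z,r)=z+[-r,r]^2$.

\begin{lemma}\label{lem:perc}
There is an absolute constant $p_0\in(0,1)$ with the following property. Suppose there are events $\mathcal A(z,r)$, $r=1,2,\dots$, such that:
\begin{itemize}
\item if $z$ is closed, then $\mathcal A(z,r)$ occurs for some $r$;
\item $\PP(\bigcap_i\mathcal A(z_i,r_i))\leq p_0^{\sum r_i}$ whenever the squares $\mathcal S(z_i,r_i)$ are pairwise disjoint.
\end{itemize}
Then
\begin{equation}\label{eq:perc1}
\PP(\text{level $n$ has no wet site})\leq(n+2)e^{-|J|},
\end{equation}
and, if $[k-\ell,k+\ell]\cap\Z\subset J$ for a positive integer $\ell$,
\begin{equation}\label{eq:perc2}
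\PP((k,n)\text{ is dry})\leq\tfrac12+2(n+2)e^{-\ell}.
\end{equation}
\end{lemma}
\begin{proof}
Replace each site of $J\times[0,n]$ by the unit square centered at it. Let $D$ be an edge-connected component of dry squares. Its outer boundary is a simple polygon, which we orient with $D$ on the left. Let $\Gamma$ be an arc of this polygon, possibly all of it, which has a rightward edge and no edge on the two side walls. Let $z_0$ be its first vertex and $H$ its horizontal displacement.

The site above a rightward edge is dry, and lies at level $0$ or above a wet site. It is therefore closed. Similarly, along two consecutive vertical edges the upper site of $D$ has a wet site diagonally below it, and is closed.

Call a subarc \emph{free} if none of its vertices, except possibly the last, is a corner of a closed site. A free arc has no rightward edge and no two consecutive vertical edges. Hence the subadditive function $\phi(y)=|y|_\infty+y_1$ is at most $1$ on its displacement.

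To each closed site $z$ with a corner on $\Gamma$, attach an $r$ for which $\mathcal A(z,r)$ occurs. Select disjoint squares $\mathcal S(z,r)$ greedily, in order of decreasing $r$. The enlarged selected squares $\mathcal S(z,3r)$ then contain all corners of closed sites on $\Gamma$.

Follow $\Gamma$ until it meets an enlarged square. Jump to its last vertex in that square, take one more step if possible, and repeat. This produces distinct selected squares $\mathcal S(z_i,r_i)$, $1\leq i\leq s$, with $s\geq1$, and all the arcs followed in between are free. Summing $\phi$ over the pieces gives
\[
\sum_{i=1}^s|z_i-z_{i-1}|_\infty+H\leq1+15\sum_{i=1}^sr_i .
\]
For fixed $z_0$ and $H$, the probability that such an arc exists is thus at most
\[
e^{1-H}\sum_{s\geq1}\Bigl(C_0\sum_{r\geq1}(e^{15}p_0)^r\Bigr)^s,\qquad C_0=\sup_{y\in\R^2}\sum_{z\in\Z^2}e^{-|z-y|_\infty}.
\]
For small $p_0$ this is at most $e^{-H}/2$.

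If level $n$ is dry, let $D$ be its component. The boundary of $D$ contains an arc as above from the left wall to the right wall, with $H=|J|$. There are at most $n+2$ choices of $z_0$, which proves \eqref{eq:perc1}.

If $(k,n)$ is dry, let $D$ be its component. If $D$ touches no side wall, take for $\Gamma$ the whole polygon, starting at a top corner of $(k,n)$, so that $H=0$. If $D$ touches a wall, it blocks every wet path from level $0$ to level $n$ in the strip between $k$ and that wall. Applying \eqref{eq:perc1} to the two strips proves \eqref{eq:perc2}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use the notation of Lemma \ref{lem:block}. Put $q=e^{-3h}$, $p=1-\eps^2$ and $T=\lceil3h/\eps^2\rceil$. Call $(k,n)$ \emph{good} if $R_k(\theta(nT))\geq\eta m$.

Declare $(k,0)$ closed if $\sum_{km\leq i<(k+1)m}u_i<m/2$ at time $0$. If it is not closed, it is good. At time $0$ the $u_i$ are independent with mean $2/\pi$, so these events are independent and have probability at most $e^{-cm}$.

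For $n\geq1$ we define a process $\M^{k,n}_t$, $0\leq t\leq T$, with time counted from $(n-1)T$. If no $(l,n-1)$ with $|l-k|\leq1$ is good, the process is zero. Otherwise take the least such $l$, let $\tau$ be the first time at which $W_k$ is not alive, and put
\begin{align*}
\M^{k,n}_t={}&e^{11}\bigl[V^l(\theta(t\wedge\tau))+\eps^2q\,(T-t\wedge\tau)\bigr]\\
&+e^{h+9}\,\mathbf 1\{\tau\geq t\}\bigl[p^{T-t}V^k(\theta(t))+q(1-p^{T-t})\bigr].
\end{align*}
By Lemmas \ref{lem:uniform} and \ref{lem:block}, both terms are nonnegative supermartingales. Moreover,
\[
\M^{k,n}_0\leq e^{11}(e^{-h}+4hq)+2e^{h+9}q\leq Ce^{-h}.
\]

Declare $(k,n)$ closed if $\M^{k,n}_T\geq1$. If $\tau\leq T$, then $R_l+A_k\leq11$ at time $\tau$, so the first term ends at a value of at least $1$. If $\tau>T$ and $(k,n)$ is not good, the second term does. By induction on $n$ we obtain:
\begin{equation}\label{eq:wet}
\begin{gathered}
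\text{if $(k,n)$ is wet, then it is good and, when $n\geq1$,}\\
\text{$W_k$ is alive throughout $[(n-1)T,nT]$.}
\end{gathered}
\end{equation}

Given the past, each increment of $\M^{k,n}$ depends only on the current $X_i$ with $i\in W_k^+$. A product of these processes over values of $k$ at mutual distance at least $4$ is therefore a supermartingale. We apply Markov's inequality and condition level by level. If the squares $\mathcal S(z_i,2)$ are disjoint, this gives
\begin{equation}\label{eq:joint}
\PP(z_1,\dots,z_s\text{ are closed})\leq(Ce^{-cm})^s\leq p_0^{4s}
\end{equation}
for large $m$. We fix such an $m$, also with $2^{-m/2}\leq p_0^2$ for later use. We then fix $\eps_0\leq\min(b^{3m}/m,1/(10M))$ so small that $T\geq m$, and take $\delta$ from Lemma \ref{lem:block}.

Lemma \ref{lem:perc} now applies with $\mathcal A(z,2)=\{z\text{ is closed}\}$ and all other events empty. On $\Z^d$, given $n\geq1$, we take $J$ so large that $(0,n)$ is wet with probability at least $1/4$. By \eqref{eq:wet} and translation invariance,
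\[
\pi\,\E\|\theta_0(t)\|\geq\E u_0(t)\geq\frac1{4m(3m+1)}\qquad\text{for all }t.
\]
On $\Lambda_L$ we can take $|J|\geq cL^d$. The second conclusion follows from \eqref{eq:wet} and \eqref{eq:perc1} with $n=\lceil e^{|J|/2}\rceil$.
\end{proof}

\section{Consequences for Bernoulli lattices}\label{sec:cons}

\subsection{Lattices with common noise}
The bound on $\lambda$ below uses fractional moments, as in \cite{AM}.

\begin{proof}[Proof of Theorem \ref{thm:noisy}]
For $\zeta<1$, the map $f=B_{a,\zeta}$ is the convolution of $B_a$ with the Poisson kernel $P_\zeta$, and $f'=a(1-P_\zeta)$. Hence $f\to B_a$ in $L^1$ as $\zeta\to1$, which gives (3).

For (1), choose $s\in(0,1)$ so close to $1$ that $a^s\sum_jK_{0j}^s<1$. As $\zeta\to1$, the kernels $P_\zeta$ are bounded in $L^1$ and tend to $0$ almost everywhere, so $\int P_\zeta^s\to0$. We can thus choose $\zeta_0$, and reduce $\delta\leq1/2$, so that
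\[
(1+\delta)\sum_jK_{0j}^s\int_\T|f'|^s\leq\omega<1\qquad(\zeta_0\leq\zeta\leq1).
\]
Put $\xi_0=\Var(\rho)/\delta$. Lemma \ref{lem:uniform} and the subadditivity of $y\mapsto|y|^s$ give
\[
\E\|v(t)\|_{\ell^2}^s\leq\E\sum_i|v_i(t)|^s\leq\omega^t.
\]
By the Borel--Cantelli lemma, $\lambda\leq s^{-1}\ln\omega$.

For (2), by L\'evy's zero-one law it suffices to bound $\PP(\theta\to0\mid\F_t)$ below by a positive constant. For $|y|\leq1/2$ we have
\[
|f(x+y)-f(x)|=a\bigl||y|-\pi_y(x)\bigr|.
\]
Here $\pi_y(x)$ is the mass of the arc from $x$ to $x+y$ under $P_\zeta(x)\,dx$, or under $\delta_0$ if $\zeta=1$. Since $\int\pi_y=|y|$, the set $\{\pi_y\leq2|y|\}$ has measure at least $1/2$. At each step, therefore, $\max_i\|\theta_i\|$ is multiplied by at most $a$ with conditional probability at least $4^{-L^d}$. So any given neighborhood of $0$ is reached with probability bounded below.

If $\zeta=1$, suppose that $\sum_i\|\theta_i\|\leq(1-a)/4$. As long as no arc contains the discontinuity, this sum is multiplied by at most $a$ at each step. The probability that some arc ever contains it is at most $2\sum_ta^t(1-a)/4=1/2$.

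If $\zeta<1$, then $f'$ is continuous. The computation in (1) shows that $\Theta=\sum_i\|\theta_i\|^s$ satisfies $\E(\Theta(t+1)\mid\F_t)\leq\frac{1+\omega}2\Theta(t)$ while $\Theta(t)$ is below some $\Theta_0>0$. By the maximal inequality, starting from $\Theta\leq\Theta_0/2$ it tends to $0$ with probability at least $1/2$.
\end{proof}

\begin{remark}
The infinite Bernoulli lattice with uniform noise does synchronize for somewhat smaller slopes. The function $\chi(y)=\|y\|(1-\|y\|)$ is $1$-Lipschitz, and \eqref{eq:w} gives $\E\chi((1-\alpha)w_i)=(1-\alpha^2)\chi(\theta_i)$. Hence
\[
\E\chi(\theta_0(t+1))\leq(1-\alpha^2+2a\eps)\,\E\chi(\theta_0(t)).
\]
Let $a_c$ be the infimum of the slopes $a>0$ that do not synchronize. This inequality and Theorem \ref{thm:main} show that $1-a_c\leq\sqrt{2\eps}$ and that $(1-a_c)/\eps\to\infty$ as $\eps\to0$.
\end{remark}

\subsection{Coupled replicas without noise}
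Consider \eqref{eq:replicas} on a ring $\Lambda=\Z/L\Z$, and write $|j-k|$ for the distance on the ring. Put
\[
X=\{NU\},\quad\tilde X=\{N\tilde U\},\quad w=\tilde X-X,\quad\theta=w\bmod1,\quad a=N(1-2\gamma).
\]
Then $X(0),\tilde X(0)$ have independent uniform coordinates, and
\begin{equation}\label{eq:detX}
\theta(t+1)=aKw(t)\bmod1,\qquad X(t+1)=\{NKX(t)+N\gamma Kw(t)\}.
\end{equation}
The first equation is \eqref{eq:diff} for $f=B_a$. We need a substitute for Lemma \ref{lem:uniform}. It is a decomposition into boxes, in the spirit of standard pairs \cite{CD}.

\begin{lemma}\label{lem:boxes}
There are a filtration $(\F_t)$, to which $\theta$ is adapted, and $\F_{t+1}$-measurable integers $n_k(t)\geq0$ with the following properties. Put
\[
D_j(0)=0,\qquad D_j(t+1)=\max_k\bigl(n_k(t)-2|j-k|\bigr).
\]
\begin{enumerate}
\item Given $\F_t$, $X(t)$ is uniform on a product of intervals $I_j\subset[0,1)$ of lengths $2^{-D_j(t)}$.
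\item The variables $Y_k(t)=2^{(n_k(t)-D_k(t))/2}\,\mathbf 1\{n_k(t)>0\}$ satisfy
\[
\E\Bigl(\prod_{k\in\Sigma}Y_k(t)\Bigm|\F_t\Bigr)\leq(8/\sqrt N)^{|\Sigma|}\qquad\text{for all }\Sigma\subset\Lambda .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\F_0=\sigma(\theta(0))$ and argue by induction, conditionally on $\F_t$. Cut $I_k$ at $1-\{\theta_k(t)\}$ if it contains that point. Let $I_k'$ be the piece containing $X_k(t)$, and let $s_k$ be the distance from $X_k(t)$ to the endpoints of $I_k'$.

Reveal all the $I'_k$. This determines $w(t)$ and $\theta(t+1)$. By \eqref{eq:detX}, $X(t+1)=\{z\}$, where $z$ is uniform on the parallelepiped
\[
\Pi=\{z:x_k(z)\in I'_k\text{ for all }k\},\qquad x(z)=N^{-1}K^{-1}z-\gamma w(t).
\]
Since $\eps\leq1/10$, the Neumann series for $K^{-1}$ gives
\begin{equation}\label{eq:inverse}
\sum_j|K^{-1}_{kj}|\,4^{|j-k|}\leq\frac1{1-5\eps}\leq2 .
\end{equation}

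For a vector $n$ of nonnegative integers, let $\mathcal B(z,n)$ be the dyadic box containing $z$ whose $j$-th side has length $2^{-\max_k(n_k-2|j-k|)}$. Start with $n=0$. While $\mathcal B(z,n)\not\subset\Pi$, take the first $k$ whose constraint fails somewhere on this box, and increase $n_k$ by $1$.

By \eqref{eq:inverse}, $x_k$ varies by at most $2^{1-n_k}/N$ on $\mathcal B(z,n)$. So $n_k$ is increased only if $2^{1-n_k}/N\geq s_k$. The procedure therefore stops almost surely, at a vector $n(t)$ such that
\begin{equation}\label{eq:n}
n_k(t)=0\quad\text{or}\quad2^{n_k(t)}\leq\frac4{Ns_k}.
\end{equation}

The successive boxes are nested, so all points of the final box produce the same run of the procedure. Thus the final boxes partition $\Pi$ up to a null set. We obtain $\F_{t+1}$ by also revealing the final box. Each box lies in a unit cube of the integer grid, which proves (1) at time $t+1$.

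Given $\F_t$, the $s_k$ are independent and $\PP(s_k<y|I_k|)\leq4y$. Hence $\E(|I_k|/s_k)^{1/2}\leq4$. By \eqref{eq:n}, $Y_k(t)\leq2N^{-1/2}(|I_k|/s_k)^{1/2}$, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
Call $(j,t)$ a \emph{defect} if $D_j(t)>0$. Starting from a defect, follow maximizers in the definition of $D$ backward in time, until a point with $D=0$ is reached. This gives a sequence $k_{t-\ell},\dots,k_t=j$ with $\ell\geq1$. If $\Delta=\sum_s|k_{s+1}-k_s|$, telescoping gives
\begin{equation}\label{eq:witness}
\prod_{s=t-\ell}^{t-1}Y_{k_s}(s)=2^{D_j(t)/2+\Delta}\geq2^\Delta .
\end{equation}
Call any sequence whose product is at least $2^\Delta$ a \emph{witness}. By Lemma \ref{lem:boxes}(2) and Markov's inequality, a fixed sequence is a witness with probability at most $(8/\sqrt N)^\ell2^{-\Delta}$. For sequences that are disjoint in space-time, these bounds multiply.

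We repeat the construction of Section \ref{sec:proof}, with the filtration of Lemma \ref{lem:boxes} and with all windows in one half of the ring. We stop $\M^{k,n}$ as soon as $W_k^+$ contains a defect. Until then the $X_j(t)$, $j\in W_k^+$, are conditionally uniform, and all coordinates are always conditionally independent. So the stopped processes and their products are still supermartingales.

Let $\mathcal A(z,2)$ be the event that made $z$ closed in Section \ref{sec:proof}, now for the stopped process. These events satisfy \eqref{eq:joint}.

For $z=(k,n)$ with $n\geq1$, and $r\geq4$, let $\mathcal A(z,r)$ be the event that some witness with $3+\lceil(\ell+\Delta)/m\rceil=r$ ends in $W_k^+\times[(n-1)T,nT)$. Such a sequence stays within distance $rm$ of $km$ in space and within $rT$ of $nT$ in time. Disjoint squares $\mathcal S(z,r)$ therefore give disjoint sequences. Since $\ell+\Delta>(r-4)m$ and $\sum_{i\in\Z}2^{-|i|/2}<6$, the sum of our bounds over the sequences belonging to $(z,r)$ is at most
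\[
(3m+3)T\;2^{-(r-4)m/2}\sum_{\ell\geq1}\Bigl(\frac{48\sqrt2}{\sqrt N}\Bigr)^\ell .
\]
As $2^{-m/2}\leq p_0^2$, this is at most $p_0^{2r}$ for all $r\geq4$ once $N$ is large.

Each of the two kinds of events thus satisfies the joint bound of Lemma \ref{lem:perc} with $p_0^2$. By the Cauchy--Schwarz inequality, mixed families satisfy it with $p_0$. Declare $z$ closed if one of the $\mathcal A(z,r)$ occurs. At a site that is not closed there is no defect, so \eqref{eq:wet} still holds.

We conclude as in Section \ref{sec:proof}, using $\|\theta_i\|\leq N|\tilde U_i-U_i|$. For the statement on $\Z$, note that the law of $\theta_0(t)$ is the same on $\Z$ and on every ring with $L>2t+1$.
\end{proof}

\section{Continuous maps in high dimension}\label{sec:tent}
We work under the hypotheses of Theorem \ref{thm:tent}. Constants may now depend on $d,\eps,f$. Put
\[
g=\kappa\sigma^2,\qquad b=\sigma^{-4}\int(f')^4\geq1,\qquad s(y)=\int_\T(f(x+y)-f(x))^2\,dx .
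\]
Writing $f(x+y)-f(x)=\int_0^yf'(x+z)\,dz$, we get for real $y$
\begin{equation}\label{eq:moments}
\sigma^2y^2-C|y|^3\leq s(y)\leq\sigma^2y^2,\qquad\int_\T(f(x+y)-f(x))^4\,dx\leq b\sigma^4y^4 .
\end{equation}
The upper bounds follow from Jensen's inequality. The lower bound follows from $\int f'(x+z)f'(x)\,dx\geq\sigma^2-\|f'\|_\infty\Var(f')|z|$. Expanding $f$ in a Fourier series also shows that $s(y)<\sigma^2\|y\|^2$ for $y\notin\Z$.

\subsection{A dual process}
For uniform noise, \eqref{eq:diff} defines a Markov chain $\theta(t)$, which we can start from any configuration. The next lemma compares all initial conditions with the uniform one. Its proof is a Fourier duality, analogous to the duality of cancellative particle systems \cite{Gri}.

\begin{lemma}\label{lem:dual}
For any initial configuration, $\E\sin^2\pi\theta_0(t)$ is at most twice its value for independent uniform $\theta_i(0)$.
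\end{lemma}
\begin{proof}
Write $e(y)=e^{2\pi iy}$. For $y\in\R$ and $k\in\Z$ let $p_y(k)=|\int e(yf(x)-kx)\,dx|^2$. By Parseval's identity, $p_y$ is a probability on $\Z$, with $p_0=\delta_0$, and
\[
\int_\T e\bigl(y[f(x+z)-f(x)]\bigr)\,dx=\sum_kp_y(k)\,e(kz).
\]
Define a chain of finitely supported vectors $\mathbf n(t)\in\Z^\Lambda$, with $\mathbf n(0)=\delta_0$, as follows. Given $\mathbf n(t)$, the $\mathbf n_j(t+1)$ are independent with laws $p_{(K\mathbf n(t))_j}$. Since $K$ is symmetric, iterating the last identity gives
\[
\E\,e(\theta_0(t))=\E\,e(\langle\mathbf n(t),\theta(0)\rangle).
\]
Hence $\E\sin^2\pi\theta_0(t)=\E\sin^2\pi\langle\mathbf n(t),\theta(0)\rangle\leq\PP(\mathbf n(t)\neq0)$. For independent uniform $\theta_i(0)$, the left side equals $\frac12\PP(\mathbf n(t)\neq0)$.
\end{proof}

\subsection{Fourth moments}
We follow the $L^2$ method for directed polymers in weak disorder \cite{Bo}. Let $Q_{ij}=K_{ij}^2/\kappa$. Then $Q=(1-\nu)I+\nu S$, where $\nu=\eps^2/(2d\kappa)$. For even functions $H\geq0$ on $\Z^d$ define
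\[
(\mathcal XH)(j)=\frac2{\kappa^2}\sum_{k\neq l}K_{0k}K_{jk}K_{0l}K_{jl}\,H(k-l),\qquad\mathcal T=B\,(Q^2+\mathcal X),
\]
where $B$ multiplies the value at the origin by $b$.

If the $w_k$ are independent and centered, then
\begin{equation}\label{eq:expand}
\begin{aligned}
\E(Kw)_i^2(Kw)_j^2={}&\sum_{k,l}K_{ik}^2K_{jl}^2\,\E w_k^2w_l^2\\
&+2\sum_{k\neq l}K_{ik}K_{jk}K_{il}K_{jl}\,\E w_k^2w_l^2 .
\end{aligned}
\end{equation}
We will apply this conditionally on the past, to $w=f'(X)v$ and to $w=f(X+\theta)-f(X)$. Both are centered; for the first this uses the continuity of $f$.

\begin{lemma}\label{lem:super}
There are a bounded function $\varphi\geq1$ and $c>0$ such that $\mathcal T\varphi\leq\varphi-c\delta_0$.
\end{lemma}
\begin{proof}
The function $\mathcal X1$ is at most $2(1-(1-\nu)^2)\leq4\nu$ at the origin. It equals $4\nu(1-\nu)/(2d)$ at a unit vector and $4\nu^2/(2d)^2$ at a sum of two orthogonal unit vectors. It vanishes elsewhere. Thus
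\[
\mathcal X1\leq4\nu(I+S+S^2)\delta_0 .
\]

Let $G=\sum_{n\geq0}S^n\delta_0$ be the Green function of simple random walk, and put $\gamma_d=G(0)-1$. It is classical that $\gamma_d\to0$ as $d\to\infty$. By the maximum principle, $SG=G-\delta_0\leq\gamma_d$. For $A\geq1$ put
\[
\varphi=1+AG+8(I+S+S^2)G .
\]
If $(A+24)\gamma_d\leq1$, then $\varphi(0)\leq A+10$, and $\varphi\leq2$ away from the origin. In particular $\mathcal X\varphi\leq2\mathcal X1$. On the other hand,
\[
(I-Q^2)\varphi=\nu(I+Q)(I-S)\varphi\geq\nu A\delta_0+8\nu(I+S+S^2)\delta_0 .
\]
Therefore $(Q^2+\mathcal X)\varphi\leq\varphi-\nu A\delta_0$. This proves the claim away from the origin. At the origin it gives
\[
\mathcal T\varphi(0)-\varphi(0)\leq(b-1)\bigl((1-\nu)A+10\bigr)-\nu A .
\]
In case (1) of Theorem \ref{thm:tent} we have $b=1$, and we take $A=1$. In case (2) we have $1-\nu=1/(2d+1)$, and we take $A=20b$ and $d$ large. In both cases the right side is negative.
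\end{proof}

\subsection{Location of the transition}

\begin{proof}[Proof of Theorem \ref{thm:tent}]
We first compute $\lambda$. The process $g^{-t}\|v(t)\|_{\ell^2}^2$ is a nonnegative martingale, so $\lambda\leq\frac12\ln g$. Let
\[
P_t(j)=g^{-2t}\sum_i\E\,v_i(t)^2v_{i+j}(t)^2 .
\]
By \eqref{eq:expand}, $P_{t+1}=(Q^2+\mathcal X)BP_t$, so $BP_t=b\,\mathcal T^t\delta_0$. Lemma \ref{lem:super} gives $\sum_t\mathcal T^t\delta_0\leq\varphi/c$, and hence $\sum_tP_t(0)<\infty$. Since $P_t(j)\leq P_t(0)$, we also have
\[
\sum_jP_{t+1}(j)\leq\sum_jP_t(j)+CP_t(0).
\]
The martingale is thus bounded in $L^2$. Its limit is positive with positive probability, so $\lambda=\frac12\ln g$.

Suppose that $g\leq1$. By translation invariance,
\[
\E\|\theta_0(t+1)\|^2\leq\kappa\,\E s(\theta_0(t))\leq\E\|\theta_0(t)\|^2-\kappa\,\E\bigl[\sigma^2\|\theta_0(t)\|^2-s(\theta_0(t))\bigr].
\]
The last expectation is therefore summable in $t$. The function in brackets is continuous on $\T$ and positive away from $0$. So $\theta_0(t)\to0$ in probability, and the lattice synchronizes.

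Suppose that $g>1$. Fix a time $T$ and a small $y>0$. Start from the constant configuration $\theta_i(0)=(yg^{-T})^{1/2}$, and run \eqref{eq:diff} in $\R^\Lambda$, without reducing modulo $1$. By \eqref{eq:moments} and \eqref{eq:expand}, the functions $\hat P_t(j)=\E\,\theta_0(t)^2\theta_j(t)^2$ satisfy $B\hat P_{t+1}\leq g^2\,\mathcal TB\hat P_t$. Lemma \ref{lem:super} then gives
\[
\E\,\theta_0(t)^4\leq Cy^2g^{2(t-T)} .
\]
By \eqref{eq:moments} and H\"older's inequality,
\[
\E\,\theta_0(t+1)^2\geq g\,\E\,\theta_0(t)^2-Cy^{3/2}g^{3(t-T)/2}.
\]
Summing a geometric series, we obtain $\E\,\theta_0(T)^2\geq y-Cy^{3/2}$, with $C$ independent of $T$. Since $\sin^2x\geq x^2-x^4/3$, we can fix $y$, independent of $T$, so that $\E\sin^2\pi\theta_0(T)\geq y$.

By Lemma \ref{lem:dual}, independent uniform initial data satisfy $\E\sin^2\pi\theta_0(T)\geq y/2$ for every $T$. Hence the lattice does not synchronize.
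\end{proof}

\end{document}
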